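\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\MM}{\mathcal{M}}

\title{Nonlinear Craig Interpolants from a Sum of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interpolation lets a verifier reason about one part of a program at a time, and it can be used only where interpolants of a manageable form exist. Gan, Xia, Xue, Zhan and Dai proved that two contradictory conjunctions of non-strict polynomial inequalities with Archimedean quadratic modules have an interpolant $h(\xx)>0$, where $h$ is a polynomial in the shared variables. Their proof uses three theorems of real algebraic geometry, and the standard shortcut uses Weierstrass's approximation theorem. In this paper, we first give a proof of a few lines that uses none of these. The polynomial $h$ is written down as a sum of powers of quadratics minus a constant, and its coefficients are integers. Then, we obtain the sum of squares certificates for $h$, with a short and complete proof of the Positivstellensatz that this step needs. Finally, we observe that both arguments apply unchanged to formulas with disjunctions.
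\end{abstract}

\section{Introduction}\label{sec:intro}

A Craig interpolant explains why two formulas contradict each other, using only the symbols they share. Such explanations have been a basic tool of formal verification since McMillan's work on model checking \cite{McM03}; see \cite{Rum26} for a recent survey. For polynomial inequalities over the reals, one would like the explanation to be a single polynomial inequality that can be found by semi-definite programming (SDP).

In \cite{DXZ13}, Dai et al.\ gave an SDP method for formulas over the same variables. In \cite{GDX16}, Gan et al.\ allowed local variables when the inequalities are concave and quadratic. In \cite{GXXZD}, Gan, Xia, Xue, Zhan and Dai removed both restrictions under the Archimedean condition, and in \cite{WWX24}, Wu et al.\ built on this to treat unbounded domains. The main theorem of \cite{GXXZD} (Theorem~2 there) says that a polynomial strictly separates the projections of the two solution sets onto the shared variables. Its proof decomposes the projections into basic closed sets by the Tarski--Seidenberg theorem and the Finiteness Theorem, separates the pieces in pairs by Putinar's Positivstellensatz, and merges the separators in two rounds. A further perturbation argument gives rational coefficients.

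Other routes to such a separator are known. In \cite[Proposition~2.5]{AB12}, Averkov and Br\"ocker separate a compact basic closed set from a disjoint closed semi-algebraic set by a sum of high powers built from the defining polynomials of the first set. This does not apply directly to projections, which need not be basic. They also remark that Stone--Weierstrass approximation gives the separation, and this is the simplest earlier proof that we know: take a continuous function with the right signs and approximate it uniformly by a polynomial. In \cite{KLLMN22}, Korda et al.\ made that argument quantitative with Jackson's theorem.

The approximation argument is brief only because the theorem it quotes does the work. Indeed, the elementary proof of the Stone--Weierstrass theorem by Brosowski and Deutsch \cite{BD81} begins by proving a sharper form of the very separation we want, in two lemmas, each with its own covering argument. Landau's proof \cite{Lan08} of Weierstrass's theorem needs a convolution integral, an estimate of its normalizing constant, and uniform continuity. When only signs matter, all of this can be dropped, as the following example suggests.

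\begin{example}\label{ex:intro}
Let
\[
\phi:\ (x^2-17)(24-x^2)-y^2\ge0,\qquad \psi:\ 1-x^2-z^2\ge0,
\]
and put
\[
h(x)=\bigl(100-(x+5)^2\bigr)^{23}+\bigl(100-(x-4)^2\bigr)^{23}-99^{23}.
\]
If $\phi$ holds, then $x\in(-5,-4)\cup(4,5)$, so one of the two bases exceeds $99$ and the other is positive. Thus $h>0$. If $\psi$ holds, then $|x|\le1$, so both bases lie in $[0,96]$. Thus $h\le2\cdot96^{23}-99^{23}<0$.
\end{example}

In this paper, we show that the same formula always works. We place one quadratic at each of finitely many grid points near the first set, raise them to a common power, and add. On the first set one term alone exceeds a threshold, and on the second set the whole sum stays below it. The proof needs only that disjoint compact sets are bounded and lie at positive distance, and that a geometric sequence with ratio in $(0,1)$ tends to zero. There is no continuous separator, approximation, or merging step. The one argument proves the main theorem of \cite{GXXZD}, its rational version, and its version for disjunctions (Theorems~2, 4 and~9 there).

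The ingredients are classical. The summands are Landau's kernels \cite{Lan08}, and a sum of high powers stands in for a maximum, as in \cite{AB12} and \cite[Lemma~4]{GXXZD}. What we contribute is the direct proof obtained by centring the kernels at grid points, where no description of either set is needed.

A second contribution concerns the sum of squares (SOS) certificates that make $h$ computable by SDP (Theorems~5 and~10 of \cite{GXXZD}). They follow from the main theorem and Putinar's Positivstellensatz \cite{Put93}. So that this step does not rest on a quotation either, we prove the Positivstellensatz in full. We follow the algebraic approach of Jacobi \cite{Jac01} and Marshall \cite[Chapter~5]{Mar08}, from which we take the lemma on bounded elements and the idea of improving a supposedly best lower bound. Where that approach passes to a maximal quadratic module by Zorn's lemma, we adjoin finitely many equations, one at a time. We also avoid P\'olya's theorem, on which the constructive proofs \cite{Sch05,Ave13} depend. The proof of the main theorem is independent of this part.

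Section~\ref{sec:prel} fixes the notation and the problem. Section~\ref{sec:existence} proves the main theorem, and Section~\ref{sec:sos} derives the certificates. Section~\ref{sec:general} treats disjunctions, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prel}

We recall the few notions that are needed and then state the problem of \cite{GXXZD}. Boldface letters denote vectors, $\|\cdot\|$ is the Euclidean norm, and $\lfloor\cdot\rfloor$ rounds each coordinate down to an integer.

\subsection{Quadratic Module}

Let $\ww=(w_1,\ldots,w_d)$ be a tuple of variables.

\begin{definition}[Quadratic module \cite{Mar08}]
A set $\MM\subseteq\RR[\ww]$ is a \emph{quadratic module} if $1\in\MM$, $\MM+\MM\subseteq\MM$, and $q^2\MM\subseteq\MM$ for every $q\in\RR[\ww]$. It is \emph{proper} if $-1\notin\MM$. It is \emph{Archimedean} if $\rho-\|\ww\|^2\in\MM$ for some real $\rho>0$.
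\end{definition}

A quadratic module contains all squares and is closed under multiplication by nonnegative reals. In particular, a proper one contains no negative constant. The quadratic module generated by $p_1,\ldots,p_J$ is
\[
\MM(p_1,\ldots,p_J)=\{\sigma_0+\sigma_1p_1+\cdots+\sigma_Jp_J\mid \sigma_0,\ldots,\sigma_J\text{ are SOS in }\RR[\ww]\}.
\]
Its elements are nonnegative on the closed set $\{\ww\mid p_1(\ww)\ge0,\ldots,p_J(\ww)\ge0\}$. If the module is Archimedean, this set lies in a ball and is therefore compact.

\subsection{Problem Description}

\begin{definition}[Interpolant]
Suppose $\phi\wedge\psi\models\bot$ over the reals. An \emph{interpolant} for $\phi$ and $\psi$ is a formula $I$ in their shared variables such that $\phi\models I$ and $I\wedge\psi\models\bot$.
\end{definition}

\begin{problem}\label{prob:1}
Let $\xx=(x_1,\ldots,x_r)$ with $r\ge1$, $\yy$ and $\zz$ be disjoint tuples of real variables, and let
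\[
\phi(\xx,\yy):\ \bigwedge_{i=1}^m f_i(\xx,\yy)\ge0,\qquad
\psi(\xx,\zz):\ \bigwedge_{j=1}^n g_j(\xx,\zz)\ge0,
\]
where the $f_i$ and $g_j$ are real polynomials. Assume that $\phi\wedge\psi\models\bot$ and that $\MM(f_1,\ldots,f_m)\subseteq\RR[\xx,\yy]$ and $\MM(g_1,\ldots,g_n)\subseteq\RR[\xx,\zz]$ are Archimedean. We seek an interpolant of the form $h(\xx)>0$ with $h$ a polynomial.
\end{problem}

We write $P_\xx(\phi)=\{\xx\mid\exists\yy.\,\phi(\xx,\yy)\}$ and $P_\xx(\psi)=\{\xx\mid\exists\zz.\,\psi(\xx,\zz)\}$ for the two projections.

\section{Existence of Interpolant}\label{sec:existence}

Here is the main theorem of \cite{GXXZD}, stated with integer coefficients.

\begin{theorem}\label{thm:main}
For $\phi$ and $\psi$ as in Problem~\ref{prob:1}, there is $h\in\ZZ[\xx]$ such that
\[
\forall\xx\in P_\xx(\phi),\ h(\xx)>0,\qquad \forall\xx\in P_\xx(\psi),\ h(\xx)<0.
\]
\end{theorem}

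We use nothing about the projections except that they are compact and disjoint, so we first separate two arbitrary sets of this kind.

\begin{lemma}\label{lem:sep}
If $A,B\subseteq\RR^r$ are compact and disjoint, then some $h\in\ZZ[\xx]$ is positive on $A$ and negative on $B$.
\end{lemma}

\begin{proof}
Choose an integer $\ell\ge1$ with $\|\ell\ba-\ell\bb\|\ge3\sqrt r$ for all $\ba\in A$, $\bb\in B$, and let $C$ be the finite set $\{\lfloor\ell\ba\rfloor\mid\ba\in A\}\subseteq\ZZ^r$. Choose an integer $R>4r$ with $R\ge\|\ell\xx-\bc\|^2$ for all $\xx\in A\cup B$, $\bc\in C$, and then an integer $k\ge1$ with $|C|\,(R-4r)^k<(R-r)^k$. Put
\begin{equation}\label{eq:h}
h(\xx)=\sum_{\bc\in C}\bigl(R-\|\ell\xx-\bc\|^2\bigr)^k-(R-r)^k.
\end{equation}
Every base $R-\|\ell\xx-\bc\|^2$ is nonnegative on $A\cup B$, and rounding moves a point by less than $\sqrt r$.

If $\xx\in A$, the base for $\bc=\lfloor\ell\xx\rfloor$ exceeds $R-r$, so $h(\xx)>0$.

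If $\xx\in B$, then $\|\ell\xx-\bc\|\ge3\sqrt r-\sqrt r=2\sqrt r$ for every $\bc\in C$, so $h(\xx)\le|C|\,(R-4r)^k-(R-r)^k<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The solution sets of $\phi$ and $\psi$ are compact, hence so are their projections. A point in both projections would extend to a solution of $\phi\wedge\psi$, because $\yy$ and $\zz$ are disjoint. So Lemma~\ref{lem:sep} applies to $A=P_\xx(\phi)$ and $B=P_\xx(\psi)$.
\end{proof}

The theorem says that $\phi\models h>0$ and $\psi\models h<0$, which solves Problem~\ref{prob:1}.

\begin{corollary}
The formulas of Problem~\ref{prob:1} have an interpolant $h(\xx)>0$ with integer, and in particular rational, coefficients.
\end{corollary}

\begin{remark}
Example~\ref{ex:intro} is \eqref{eq:h} with $r=\ell=1$, $C=\{-5,4\}$, $R=100$ and $k=23$. In general, since $(R-4r)/(R-r)<e^{-3r/R}$, any $k\ge\max\{1,\frac{R}{3r}\ln|C|\}$ will do when $A\ne\emptyset$. For sets at small distance $\delta$ in a fixed box, this gives degree $O(\delta^{-2}\log(1/\delta))$. Jackson's theorem gives the better bound $O(\delta^{-1})$ \cite{KLLMN22}, and in Example~\ref{ex:intro} even $x^2-4$ is a separator. Thus \eqref{eq:h} serves to prove existence, while interpolants of low degree are best found by SDP.
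\end{remark}

\section{SOS Formulation}\label{sec:sos}

The SDP method of \cite{GXXZD} searches for $h$ together with certificates of its two signs. The next theorem, which is Theorem~5 there, guarantees that they exist.

\begin{theorem}\label{thm:sos}
For $\phi$ and $\psi$ as in Problem~\ref{prob:1}, there are $h\in\ZZ[\xx]$ and SOS polynomials $u_0,\ldots,u_m\in\RR[\xx,\yy]$, $v_0,\ldots,v_n\in\RR[\xx,\zz]$ such that
\begin{equation}\label{eq:sos}
h-1=u_0+\sum_{i=1}^m u_if_i,\qquad -h-1=v_0+\sum_{j=1}^n v_jg_j.
\end{equation}
\end{theorem}

The passage from signs to certificates is made by the following theorem.

\begin{theorem}[Putinar's Positivstellensatz \cite{Put93}]\label{thm:putinar}
Let $\MM=\MM(p_1,\ldots,p_J)\subseteq\RR[\ww]$ be Archimedean, and let $p\in\RR[\ww]$ be positive on $S=\{\ww\mid p_1(\ww)\ge0,\ldots,p_J(\ww)\ge0\}$. Then $p-\lambda\in\MM$ for some real $\lambda>0$.
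\end{theorem}

We prove it with two lemmas. The first is standard \cite[Section~5.2]{Mar08}.

\begin{lemma}\label{lem:bounded}
Let $\MM\subseteq\RR[\ww]$ be an Archimedean quadratic module and $q\in\RR[\ww]$. Then $N-q^2$, $N+q$ and $N-q$ lie in $\MM$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Consider the polynomials $q$ such that $N-q^2\in\MM$ for some $N\ge0$. They include the constants and, by the Archimedean condition, the variables. They are closed under sums and products, because
\begin{align*}
2(N+N')-(p+q)^2&=2(N-p^2)+2(N'-q^2)+(p-q)^2,\\
NN'-(pq)^2&=N'(N-p^2)+p^2(N'-q^2).
\end{align*}
So they are all of $\RR[\ww]$. Finally, $N+1\pm2q=(N-q^2)+(1\pm q)^2$, and we may always add a positive constant.
\end{proof}

The second lemma says that a polynomial can consistently be set equal to its best certified lower bound.

\begin{lemma}\label{lem:adjoin}
Let $\MM\subseteq\RR[\ww]$ be a proper Archimedean quadratic module and $p\in\RR[\ww]$. Then $\gamma=\sup\{\lambda\in\RR\mid p-\lambda\in\MM\}$ is finite, and $\MM+(p-\gamma)\RR[\ww]$ is again a proper Archimedean quadratic module.
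\end{lemma}

\begin{proof}
Take $N_0$ with $N_0\pm p\in\MM$. Then $\gamma\ge-N_0$. Also $\gamma\le N_0$, since $p-\lambda\in\MM$ gives $N_0-\lambda\in\MM$. Put $u=p-\gamma$, so that $u+\epsilon\in\MM$ for all $\epsilon>0$. The set $\MM+u\RR[\ww]$ is a quadratic module containing $\MM$, so only properness is in question.

Suppose that it contains $-1$, that is, $uq-1\in\MM$ for some $q\in\RR[\ww]$. By Lemma~\ref{lem:bounded}, choose $N\ge1$ with $N-q^2\in\MM$ and $N-u\in\MM$, and let $\epsilon=1/(2N^2)$. The identities
\begin{align*}
N^2u^2-N&=(Nu-q)^2+2N(uq-1)+(N-q^2),\\
(N+\epsilon)(u+\epsilon)(N-u)&=(N-u)^2(u+\epsilon)+(u+\epsilon)^2(N-u)
\end{align*}
show that $u^2-1/N$ and $(u+\epsilon)(N-u)$ lie in $\MM$. Hence so does their sum, which is $(N-\epsilon)u-1/(2N)$. Dividing by $N-\epsilon>0$, we get $p-\lambda\in\MM$ for some $\lambda>\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:putinar}]
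If $-1\in\MM$, add a large positive multiple of it to $N+p\in\MM$ to get $p-1\in\MM$. Otherwise, apply Lemma~\ref{lem:adjoin} to $p,w_1,\ldots,w_d$ in turn, each time with the module produced by the previous step. This gives $\gamma=\sup\{\lambda\mid p-\lambda\in\MM\}$ and a point $\ba\in\RR^d$ such that
\[
\MM'=\MM+(p-\gamma)\RR[\ww]+\sum_{i=1}^d(w_i-a_i)\RR[\ww]
\]
is proper. For $q\in\MM'$, the difference $q(\ba)-q$ lies in the ideal generated by the $w_i-a_i$. So the constant $q(\ba)$ lies in $\MM'$, and $q(\ba)\ge0$. Taking $q=p_1,\ldots,p_J$ gives $\ba\in S$. Taking $q=\gamma-p$ then gives $\gamma\ge p(\ba)>0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Take $h$ from Theorem~\ref{thm:main}. By Theorem~\ref{thm:putinar}, for all small enough $\lambda>0$ we have $h-\lambda\in\MM(f_1,\ldots,f_m)$ and $-h-\lambda\in\MM(g_1,\ldots,g_n)$. Take $\lambda=1/K$ with $K$ a large integer, and replace $h$ by $Kh$.
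\end{proof}

Once the degrees are bounded, \eqref{eq:sos} is an SDP feasibility problem in the real coefficients of $h$ and the Gram matrices of the $u_i$ and $v_j$. We thus recover Theorems~6 and~7 of \cite{GXXZD}.

\begin{corollary}[Soundness and completeness]
Every solution of \eqref{eq:sos} gives an interpolant $h(\xx)>0$ for $\phi$ and $\psi$, and a solution exists for every sufficiently large degree bound.
\end{corollary}

\begin{proof}
The identities \eqref{eq:sos} give $\phi\models h\ge1$ and $\psi\models h\le-1$. The second claim is Theorem~\ref{thm:sos}.
\end{proof}

\section{Generalizing to formulas with disjunctions}\label{sec:general}

\begin{problem}\label{prob:2}
Let $\phi=\bigvee_{i=1}^m\phi_i(\xx,\yy)$ and $\psi=\bigvee_{j=1}^n\psi_j(\xx,\zz)$, where each $\phi_i$ and each $\psi_j$ is a finite conjunction of non-strict polynomial inequalities. Assume that $\phi\wedge\psi\models\bot$ and that the quadratic modules $\MM_i\subseteq\RR[\xx,\yy]$ and $\MM'_j\subseteq\RR[\xx,\zz]$ generated by the polynomials of $\phi_i$ and of $\psi_j$ are all Archimedean. We again seek a polynomial interpolant $h(\xx)>0$.
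\end{problem}

\begin{theorem}
For $\phi$ and $\psi$ as in Problem~\ref{prob:2}, there is $h\in\ZZ[\xx]$ such that $h-1\in\MM_i$ for all $i$ and $-h-1\in\MM'_j$ for all $j$. In particular, $h$ is positive on $P_\xx(\phi)$ and negative on $P_\xx(\psi)$, and $h(\xx)>0$ is an interpolant.
\end{theorem}

\begin{proof}
The projections are disjoint, and they are compact as finite unions of compact sets. Lemma~\ref{lem:sep} gives $h\in\ZZ[\xx]$ with the stated signs. Apply Theorem~\ref{thm:putinar} to $h$ and each $\MM_i$, and to $-h$ and each $\MM'_j$. One value $\lambda=1/K$, with $K$ a large integer, serves all of these finitely many modules. Replace $h$ by $Kh$.
\end{proof}

\section{Conclusion}\label{sec:con}

We have proved the interpolation theorem of Gan, Xia, Xue, Zhan and Dai by writing down the polynomial \eqref{eq:h} and checking two inequalities. Integer coefficients and disjunctions need no further argument, and the SOS certificates follow from two short lemmas on quadratic modules. The separating polynomial is explicit but its certificates are not, since Lemma~\ref{lem:adjoin} takes a supremum. It would be useful to find a comparably simple formula for the multipliers in \eqref{eq:sos}.

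\end{document}
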